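\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\CJ{\mathcal J}
\def\CL{\mathcal L}
\def\CM{\mathcal M}
\def\CA{\mathcal A}
\def\CD{\mathcal D}
\def\C{\mathbf C}
\def\m{\mathbf m}
\def\spn{\operatorname{span}}

\begin{document}

\title[Rigidity without the coplanar condition]{Higher dimensional Frobenius problem: rigidity without the coplanar condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frobenius problem, directional growth function, rigidity, cut set}

\begin{abstract}
Fan, Rao and Zhang proved that two coplanar collections of integral vectors with the same directional growth function have a common iteration. We treat arbitrary collections in a half-space, in every dimension. We show that two growth functions agree if and only if the collections have a common iteration in which the walks are stopped by finite lists of words. Stopping after boundedly many steps is not always possible, even when one collection is the standard basis. We determine exactly when it is possible, by two explicit conditions on each face of the cone.
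\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, a \emph{collection} is a family $X=\{X_1,\dots,X_m\}$ of $m\ge2$ vectors of $\Z^s$, repetitions allowed, which span $\R^s$ and lie in an open half-space. It generates a semi-group $\CJ_X$, a lattice $\CL_X$ and a convex cone $\C_X$. The \emph{weight} of a word $i_1\dots i_n$ over $\{1,\dots,m\}$ is $X_{i_1}+\dots+X_{i_n}$, and the \emph{multiplicity} $\m_X(v)$ is the number of words of weight $v$. Fan, Rao and Zhang \cite{FRZ} introduced the \emph{directional growth function}
$$
\gamma_X(\theta)=\lim_{k\to\infty}\frac{\log \m_X(v_k)}{k}\qquad(\theta\in\C_X,\ \|\theta\|=1),
$$
where $v_k$ is a point of $\CJ_X$ nearest to $k\theta$. When we write $\gamma_X=\gamma_Y$, the equality $\C_X=\C_Y$ is included. Let $X^{(n)}$ be the family of weights of all words of length $n$. The main result of \cite{FRZ} is the following.

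\begin{theorem}[{\cite[Theorem 1.6]{FRZ}}]\label{thm-FRZ}
Suppose that $X$ lies in a hyperplane $\langle\eta,\cdot\rangle=1$ and $Y$ in a hyperplane $\langle\eta',\cdot\rangle=1$. If $\gamma_X=\gamma_Y$, then the hyperplanes are parallel, and $X^{(n)}$ is a permutation of $Y^{(n')}$ for some $n,n'\ge1$.
\end{theorem}

Rao and Zhang \cite{RZ} showed that $\gamma$ is a Lipschitz invariant of dust-like self-similar sets. With Theorem \ref{thm-FRZ}, this solved the classification problem of Falconer and Marsh \cite{FM} for coplanar ratios.

Our purpose is to remove the coplanar condition. The number of steps in an iteration must then be allowed to depend on the path: replacing the single vector $X_1$ by the $m$ vectors $X_1+X_j$ does not change $\gamma_X$. We prove two theorems. The first gives a notion of iteration for which rigidity holds with no hypothesis at all. The second characterizes the pairs for which the number of steps can be kept bounded.

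\subsection{Iterations stopped by a list of words}
Let $\Lambda$ be a sublattice of finite index in $\CL_X$, and $\CM$ a finite non-empty set of non-empty words. A word is \emph{terminal} if it ends with a word of $\CM$ and its weight belongs to $\Lambda$. We stop the walk as soon as the word it has traced is terminal. Thus we let $X^{[\CM,\Lambda]}$ be the family of weights of the terminal words with no terminal proper prefix. This family may be infinite, but each vector occurs in it finitely often. If $\CM$ consists of all words of length $n$ and $X^{(n)}\subset\Lambda$, we get back $X^{(n)}$.

\begin{theorem}\label{thm-list}
Let $X$ and $Y$ be arbitrary collections and $\Lambda=\CL_X\cap\CL_Y$. Then $\gamma_X=\gamma_Y$ if and only if there are finite lists $\CM$ and $\CM'$ such that $X^{[\CM,\Lambda]}$ is a permutation of $Y^{[\CM',\Lambda]}$.
\end{theorem}

\subsection{Finite iterations}
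A \emph{cut set} is a finite set of non-empty words which contains exactly one prefix of each infinite word. The family of its weights is called a \emph{finite iteration} of $X$. When do two collections have a common finite iteration?

The answer uses the Laurent polynomials
$$
P(z)=\sum_j z^{X_j},\qquad Q(z)=\sum_j z^{Y_j},\qquad\text{where } z^v=z_1^{v_1}\cdots z_s^{v_s}.
$$
Suppose $\C_X=\C_Y=\C$. Extracting the greatest common divisor, write
\begin{equation}\label{eq-GST}
1-P=GT,\qquad 1-Q=GS,\qquad S\text{ and }T\text{ coprime}.
\end{equation}
Newton polytopes add under multiplication, so $G,S,T$ can be normalized to have integer coefficients, constant term $1$ and exponents in $\C$. For a face $F$ of $\C$, let $P_F,S_F,\dots$ be the sums of the terms with exponents in $F$, and let $\CL_X^F$ be the group generated by the $X_j$ lying in $F$. The cone $\C$ counts as one of its faces. We write $|\zeta|=(|\zeta_1|,\dots,|\zeta_s|)$.

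\begin{theorem}\label{thm-cut}
Two collections $X$ and $Y$ have a common finite iteration if and only if $\gamma_X=\gamma_Y$ and every face $F\neq\{0\}$ of their cone satisfies the following two conditions.
\begin{itemize}
\item[(F1)] The $X_j$ lying in $F$ are mutually congruent modulo $\CL_Y^F$, and the $Y_j$ lying in $F$ are mutually congruent modulo $\CL_X^F$.
\item[(F2)] $S_F$ and $T_F$ have no common zero $\zeta\in(\mathbb C^*)^s$ with $P_F(|\zeta|)=1$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
{\rm (i)} Suppose $\CJ_X=\C_X\cap\Z^s$ and $\CJ_Y=\C_Y\cap\Z^s$. Then $\gamma_X=\gamma_Y$ if and only if $X$ and $Y$ have a common finite iteration.

{\rm (ii)} For $s=1$, a common finite iteration exists if and only if $\gamma_X=\gamma_Y$, the $X_j$ are mutually congruent modulo $\gcd Y$, and the $Y_j$ are mutually congruent modulo $\gcd X$.

{\rm (iii)} It is decidable whether two collections have a common finite iteration.
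\end{cor}

Neither condition of Theorem \ref{thm-cut} can be omitted. In the two examples below, $P=1$ and $Q=1$ have the same positive solutions, so $\gamma_X=\gamma_Y$ by Proposition \ref{pro-gamma}.

First let $X$ be the standard basis of $\Z^s$, $s\ge2$. Put $x=z_1$ and $y=z_2+\dots+z_s$, and define $Y$ by $Q=x^3+3xy+y^3$, a polynomial familiar from the theory of proper maps between balls \cite{DA}. Then
\begin{equation}\label{eq-ex}
1-Q=(1-x-y)(1+x+y+x^2-xy+y^2).
\end{equation}
Every $v\in\CL_Y$ satisfies $v_1\equiv v_2+\dots+v_s\pmod 3$. So $X_1-X_2\notin\CL_Y$, and (F1) fails. These two collections are not even linked by a chain of finite iterations (Remark \ref{rem-chain}).

Next let $s=2$, $P=x^2+2y+2xy$ and $Q=x^2+2y+xy+x^2y+2xy^2$. Here
$$
G=1-x-2y,\qquad T=1+x,\qquad S=1+x+xy.
$$
The two semi-groups are equal, so (F1) holds. But (F2) fails on the horizontal ray, at $x=-1$.

\subsection{Relation to earlier work}
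In the terminology of Rao, Ruan and Wang \cite{RRW12,RRW13}, a finite iteration is a \emph{derived} contraction vector. Theorem \ref{thm-cut} thus tells when two contraction vectors have a common derived vector. This is a sufficient condition for Lipschitz equivalence; the Falconer--Marsh problem itself is not treated here. Luo, Ruan and Wang \cite{LRW} compared Lipschitz equivalence with chains of derivations when one vector is homogeneous, and Xi and Xiong \cite{XX} classified the sets with commensurable ratios. For $s=1$, the divisors of polynomials of the form $1-P$ were studied by Handelman \cite{Ha92}.

Both proofs use Handelman's theorem on positive multiples \cite{Ha85}. Non-overlapping words are the markers of finitary coding \cite{KS}, and the idea of matching their weights by a polynomial identity is close to the construction of Mouat and Tuncel \cite{MT} for Markov chains. In Section 5 we build up a stock of terms so that certain moves can be undone. This resembles the pumping arguments for vector addition systems \cite{Ko}.

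Section 2 translates $\gamma_X=\gamma_Y$ into algebra, and Section 3 proves Theorem \ref{thm-list}. Section 4 solves the equation $(1-P)U=(1-Q)V$ near each face, with coefficients of either sign. Section 5 converts these solutions into cut sets.

\section{\textbf{Growth function and common factor}}

For $E\subset\Z^s$, let $\Z[E]$ and $\N[E]$ be the sets of Laurent polynomials with exponents in $E$ and coefficients in $\Z$ and in $\N=\{0,1,\dots\}$. For a polynomial or series $Z$, let $Z[v]$ be the coefficient of $z^v$, and $Z|_E$ the part with exponents in $E$. Inequalities between series are coefficientwise. We put
$$
g_X=\frac1{1-P}=\sum_v\m_X(v)z^v,\qquad \Sigma_P=\{x\in(0,\infty)^s:\ P(x)=1\}.
$$
Fix $\alpha\in\Z^s$ such that the \emph{level} $\ell(v)=\langle v,\alpha\rangle$ is positive on $\C_X\setminus\{0\}$. Each curve $\lambda\mapsto xe^{\lambda\alpha}=(x_ie^{\lambda\alpha_i})_i$ in the positive orthant meets $\Sigma_P$ exactly once, and $P$ has positive derivative along it. Hence $\Sigma_P$ is a connected smooth hypersurface.

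We need two results of \cite{FRZ}, namely Theorems 2.1 and 3.3 there.
\begin{itemize}
\item[(A)] There is $a\in\CJ_X$ such that $(a+\C_X)\cap\CL_X\subset\CJ_X$.
\item[(B)] For each $c$ there is a polynomial $p$ such that $\m_X(v)\le p(\|v\|)\,\m_X(v')$ whenever $v,v'\in\CJ_X$ and $\|v-v'\|\le c$.
\end{itemize}

An extreme ray of $\C_X$ is called \emph{simple} if it contains $X_j$ for only one index $j$. Points of $\CJ_X$ on a simple ray have multiplicity $1$.

\begin{lemma}\label{lem-mult}
$\m_X(v)\to\infty$ as $v\to\infty$ in $\CJ_X$ outside the simple rays.
\end{lemma}

\begin{proof}
A word of length $n$ with two different letters has at least $n$ rearrangements. It remains to consider $v=nX_j$, with $X_j$ on no simple ray. Some fixed multiple of $X_j$ is then the weight of a word not using the letter $j$. So for large $n$ the point $v$ is also the weight of a long word with two different letters.
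\end{proof}

The next formula is a standard large deviation computation. Its coplanar case is in \cite{FRZ}.

\begin{pro}\label{pro-gamma}
Let $\Omega=\{t\in\R^s:\sum_je^{-\langle t,X_j\rangle}\le1\}$. Then
$$
\gamma_X(\theta)=\inf_{t\in\Omega}\langle t,\theta\rangle .
$$
Consequently, $\gamma_X=\gamma_Y$ if and only if $\Sigma_P=\Sigma_Q$.
\end{pro}

\begin{proof}
Denote the infimum by $\Gamma(\theta)$, for any $\theta\in\R^s$. The set $\Omega$ lies in the dual cone of $\C_X$ and is stable under adding elements of that cone. So $\Gamma\ge0$ on $\C_X$ and $\Gamma=-\infty$ elsewhere. No word of weight $v$ is a prefix of another, so $\m_X(v)e^{-\langle t,v\rangle}\le1$ for $t\in\Omega$. Thus $\gamma_X\le\Gamma$.

If $\theta$ is interior to $\C_X$, the infimum is attained at a boundary point $t$ of $\Omega$. The numbers $p_j=e^{-\langle t,X_j\rangle}$ form a probability vector. Lagrange's condition gives $\theta=\lambda\sum p_jX_j$ with $0<\lambda\le\ell(\theta)$, whence $\Gamma(\theta)=\lambda h(p)$, where $h$ is the entropy. For any $\theta\in\C_X$, apply this to $\theta+\epsilon\theta_0$ with $\theta_0$ interior, and let $\epsilon\to0$ along a subsequence. We get $\theta=\lambda\sum p_jX_j$ with $\lambda h(p)\ge\Gamma(\theta)$. The words with $\lfloor k\lambda p_j\rfloor$ letters $j$ for each $j$ have a common weight at bounded distance from $k\theta$, and there are $e^{k\lambda h(p)+o(k)}$ of them. By (B), $\gamma_X(\theta)\ge\Gamma(\theta)$.

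The closed convex set $\Omega$ and the function $\Gamma$ determine each other. Finally, $\Omega$ is determined by its boundary $-\log\Sigma_P$, being the side which does not contain $0$.
\end{proof}

A \emph{face polynomial} of a Laurent polynomial is the sum of its terms on a face of its Newton polytope, the whole polytope included.

\begin{lemma}[Handelman \cite{Ha85}; see also \cite{DT}]\label{lem-Ha}
If every face polynomial of $T_0\in\Z[\Z^d]$ is positive on $(0,\infty)^d$, then $HT_0\ge0$ for some non-zero $H\in\N[\Z^d]$.
\end{lemma}

We recall why $H$ can be taken in $\N[\Z^d]$. Introduce a variable $y_a$ for each exponent $a$ of $T_0$, and consider the homogeneous binomials which vanish under the substitution $y_a=z^a$. Their common zeros in the simplex have the form $y_a=\lambda x^a$ on a face of the Newton polytope and $y_a=0$ off it. So $\sum T_0[a]y_a$ is positive at these zeros. Add a large multiple of the sum of squares of generating binomials, and homogenize with $\sum y_a$. The resulting form is positive on the simplex, and P\'olya's theorem shows that $H=(\sum_a z^a)^N$ works for large $N$.

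\begin{lemma}\label{lem-factor}
Let $P,Q\in\N[\Z^d]$ be any non-zero polynomials whose exponents have positive level, and suppose $\Sigma_P=\Sigma_Q$. Then
$$
1-P=fT_0,\qquad 1-Q=fS_0,
$$
where $f\in\Z[\Z^d]$ is irreducible and vanishes on $\Sigma_P$, and all face polynomials of $T_0$ and $S_0$ are positive on $(0,\infty)^d$. Moreover, $(1-P)U=(1-Q)V$ for some non-zero $U,V\in\N[\Z^d]$.
\end{lemma}

\begin{proof}
The gradient of $P$ does not vanish on $\Sigma_P$. So at each point of $\Sigma_P$ exactly one irreducible factor of $1-P$ vanishes, counted with multiplicity. By connectedness it is always the same factor $f$. Coprime polynomials cannot both vanish on a real hypersurface, so $f$ is also the corresponding factor of $1-Q$. The cofactors have no positive zeros. Since $1-P$ and $1-Q$ have the same sign, we may choose the sign of $f$ so that both cofactors are positive.

The values of a face polynomial $T'$ of $T_0$ are limits of positive multiples of values of $T_0$. So $T'$ takes no negative value on $(0,\infty)^d$, and any positive zero of $T'$ is a critical point. But $T'$ divides a face polynomial of $1-P$. The latter is $1$, $-P'$ or $1-P'$, where $P'$ is a non-empty sum of terms of $P$, and none of these has a critical positive zero. So $T'$ is positive. The same holds for $S_0$. If $H,H'$ are the multipliers given by Lemma \ref{lem-Ha} for $T_0,S_0$, take $U=HH'S_0$ and $V=HH'T_0$.
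\end{proof}

When $\gamma_X=\gamma_Y$, the polynomials $T,S$ of \eqref{eq-GST} divide $T_0,S_0$. Hence, for every face $F\ne\{0\}$ of the cone,
\begin{equation}\label{eq-face}
S_F\text{ and }T_F\text{ have no positive zeros, and }\Sigma_{P_F}=\Sigma_{Q_F}.
\end{equation}
Testing the point $(1,\dots,1)$, we see that $X$ and $Y$ have the same simple rays.

\begin{remark}
Theorem \ref{thm-FRZ} follows quickly. Normalize $f$ like $G$, and let $\deg$ denote the largest value of $\langle\eta,\cdot\rangle$ on the exponents. For each extreme ray $F$ we have $\deg f_F+\deg (T_0)_F=1=\deg f+\deg T_0$, so $\deg f_F=\deg f>0$. Thus $\eta$ is constant on the farthest exponents of $f$ on the extreme rays, and so is $\eta'$. These exponents span $\R^s$, so $\eta/n=\eta'/n'$ for some integers $n,n'\geq1$. Then $P^n$ and $Q^{n'}$ are homogeneous of the same degree and agree on $\Sigma_P$. Hence they are equal.
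\end{remark}

\section{\textbf{Rigidity (I): Proof of Theorem \ref{thm-list}}}

A set of words is \emph{non-overlapping} if, in any word, two distinct occurrences of its members occupy disjoint positions.

\begin{lemma}\label{lem-marker}
Let $V\in\N[\CL_X]$ be non-zero, and let $a\in\CL_X\cap\C_X$ be sufficiently far from the boundary of $\C_X$. For every large $n$ there is a finite non-overlapping set of words whose weights have generating polynomial $z^{(n+2)a}V$.
\end{lemma}

\begin{proof}
By (A) there is a word $y$ of weight $a-X_1-X_2$ containing the letters $1$ and $2$. By (A) and Lemma \ref{lem-mult} we can choose, for each $v$, exactly $V[v]$ distinct words $u$ of weight $a+v$. Take the words
$$
1^n\,(2\,u\,y^{n+1}\,1)\,2^n .
$$
They are distinct and have the required weights. The runs of equal letters in the middle part are bounded independently of $n$. So for large $n$, the block $1^n$ occurs only at the beginning, and $2^n$ only at the end.

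If one occurrence started strictly inside another, its prefix $1^n$ would lie inside the other or cover its last letter. Both are impossible. If two occurrences start at the same place, their suffixes $2^n$ coincide, so they are the same occurrence.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-list}.}
Let $W_X$ be the generating series of $X^{[\CM,\Lambda]}$. Given $x\in\Sigma_P$, choose letters independently with probabilities $x^{X_j}$. As $\CL_X/\Lambda$ is finite, any word can be made terminal by appending a word of bounded length. So the walk stops almost surely, that is, $W_X(x)=1$. All exponents of $W_X$ have positive level. Moving along the curves $xe^{\lambda\alpha}$, we conclude that
\begin{equation}\label{eq-W}
\Sigma_P=\{x\in(0,\infty)^s:\ W_X(x)=1\}.
\end{equation}
By Proposition \ref{pro-gamma}, $W_X=W_Y$ implies $\gamma_X=\gamma_Y$.

Conversely, let $\gamma_X=\gamma_Y$. Lemma \ref{lem-factor} gives non-zero $U,V\ge0$ with $Vg_X=Ug_Y$. Multiplying by a monomial, we may assume $V[0]>0$. Put $V^*=V|_{\CL_X}$ and $U^*=U|_{\CL_Y}$. The other terms of $V$ and $U$ contribute nothing on $\Lambda$, so
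\begin{equation}\label{eq-Lambda}
(V^*g_X)|_\Lambda=(U^*g_Y)|_\Lambda .
\end{equation}
The left side is non-zero, hence $U^*\ne0$. Apply Lemma \ref{lem-marker} to $(X,V^*)$ and to $(Y,U^*)$, with the same $a\in\Lambda$ and the same $n$. This gives lists $\CM$ and $\CM'$.

A terminal word ends with exactly one listed word. So the generating series of the terminal words for $X$ is $\Phi=z^{(n+2)a}\cdot(V^*g_X)|_\Lambda$. By \eqref{eq-Lambda} it is the same for $Y$. Remove from a terminal word its shortest terminal prefix. What is left is empty or terminal, because the list is non-overlapping and $\Lambda$ is a group. Conversely, a product of terminal words is terminal. Hence $\Phi=W_X(1+\Phi)$, and likewise $\Phi=W_Y(1+\Phi)$. Therefore $W_X=W_Y$. $\Box$

\section{\textbf{Relations along a face}}

In this section we assume $\gamma_X=\gamma_Y$, (F1) and (F2). A \emph{relation} is a pair $(U,V)$ of elements of $\Z[\Z^s]$ with
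$$
(1-P)U=(1-Q)V.
$$
Lemma \ref{lem-factor} gives a non-negative relation, but in general it fits in $\CJ_X\times\CJ_Y$ only after translation into the interior of the cone. We need relations which reach the boundary.

Fix a face $F$ and an integral linear form $\nu\ge0$ on $\C$ with $\C\cap\ker\nu=F$. We call $\nu$ the \emph{height}; for $F=\{0\}$ we take $\nu=\ell$. Put
$$
\CJ_X^F=\CJ_X+\CL_X^F,\qquad \CJ_Y^F=\CJ_Y+\CL_Y^F,\qquad \mathcal N=(\C+\spn F)\cap\Z^s .
$$

\begin{lemma}\label{lem-AR}
For every integer $t\ge1$ there is $n$ with the following property. Let $U\in\Z[\CJ_X^F]$ and $V\in\Z[\CJ_Y^F]$, and suppose that $(1-P)U-(1-Q)V$ has no term of height $\le n$. Then some relation in $\Z[\CJ_X^F]\times\Z[\CJ_Y^F]$ agrees with $(U,V)$ at all heights $<t$.
\end{lemma}

\begin{proof}
The semi-group $\mathcal N$ is finitely generated, so $q\mathcal N\subset\CJ_X^F\cap\CJ_Y^F$ for some integer $q\ge1$. The ring $\Z[q\mathcal N]$ is Noetherian, and $\Z[\mathcal N]$ is a finitely generated module over it. Let $\mathfrak p\subset\Z[q\mathcal N]$ be the ideal spanned by the monomials of positive height, and let $M$ be the submodule $(1-P)\Z[\CJ_X^F]+(1-Q)\Z[\CJ_Y^F]$. By the Artin--Rees lemma \cite[Chapter 10]{AM}, $M\cap\mathfrak p^j\Z[\mathcal N]\subset\mathfrak p^tM$ for some $j$. Every monomial of $\Z[\mathcal N]$ of large height lies in $\mathfrak p^j\Z[\mathcal N]$. So for large $n$ the error lies in $\mathfrak p^tM$, and it can be removed by changing $U$ and $V$ at heights $\ge t$.
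\end{proof}

Now let $F\ne\{0\}$, and put
$$
\Lambda_F=\CL_X^F\cap\CL_Y^F,\qquad L=\CL_X^F+\CL_Y^F .
$$
By (F1), the $X_j\in F$ have a common class modulo $\Lambda_F$. It generates the finite group $\CL_X^F/\Lambda_F$, whose order we denote by $k$. Define $k'$ in the same way for $Y$. Then $P_F^k$ and $Q_F^{k'}$ belong to $\N[\Lambda_F]$, and $L/\Lambda_F\cong\Z/k\times\Z/k'$. If $F$ is a simple ray, then $P_F^k=Q_F^{k'}=z^{e_F}$, where $e_F\in F$ generates $\Lambda_F$.

\begin{pro}\label{pro-rel}
{\rm (i)} Every coset of $\CL_X^F$ in $\CJ_X^F$ meets $\CJ_Y^F$, and every coset of $\CL_Y^F$ in $\CJ_Y^F$ meets $\CJ_X^F$.

{\rm (ii)} There is a relation in $\Z[\CJ_X^F]\times\Z[\CJ_Y^F]$ whose parts of height $0$ are
\begin{equation}\label{eq-U0}
U_0=u\,(1+P_F+\dots+P_F^{k-1}),\qquad V_0=u'\,(1+Q_F+\dots+Q_F^{k'-1}),
\end{equation}
with non-zero $u,u'\in\N[\Lambda_F]$. If $F$ is a simple ray, we can take $u=u'=1$.
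\end{pro}

\begin{proof}
\emph{Step 1: localization.} By \eqref{eq-face}, Lemma \ref{lem-factor} applies to $P_F^k$ and $Q_F^{k'}$ on the lattice $\Lambda_F$. It gives non-zero $u,u'\in\N[\Lambda_F]$ with
$$
u(1-P_F^k)=u'(1-Q_F^{k'})=:\Xi_0 .
$$
Let $\CD=\N[\Lambda_F]\setminus\{0\}$. For a simple ray, take instead $u=u'=1$ and $\CD=\{1\}$. We work in the factorial ring $\CA=\CD^{-1}\Z[\Z^s]$. Its elements can be evaluated at positive points. It is graded by $\Z^s/\Lambda_F$, so heights make sense, and so do supports, as unions of cosets of $\Lambda_F$.

Put $\Theta=GST$. We claim that
\begin{equation}\label{eq-lcm}
(1-P_F)\CA\cap(1-Q_F)\CA=\Theta_F\CA .
\end{equation}
It suffices to show that $\delta=\gcd(S_F,T_F)\in\Z[\Z^s\cap\spn F]$ is a unit of $\CA$. Its norm in $\Z[\Lambda_F]$ is $\prod_\omega\delta(\omega z)$, where $\omega$ runs over the characters of $(\Z^s\cap\spn F)/\Lambda_F$. This norm divides a power of $1-P_F^k$, and by (F2) it does not vanish on $\Sigma_{P_F}$. So it divides a power of the cofactor of $1-P_F^k$ in Lemma \ref{lem-factor}. That cofactor divides an element of $\CD$: in general by Lemma \ref{lem-Ha}, and for a simple ray because it is a unit. This proves \eqref{eq-lcm}.

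Let $\CA_0=\CD^{-1}\Z[\Lambda_F]$. By (F1), each of $P_F,Q_F$ is a monomial times an element of $\CD$. Hence the products $P_F^iQ_F^j$, with $0\le i<k$ and $0\le j<k'$, form a basis of $\CD^{-1}\Z[L]$ over $\CA_0$. Since $P_F^k\equiv Q_F^{k'}\equiv1$ modulo $\Xi_0$, there is a homomorphism of $\CA_0$-algebras
\begin{equation}\label{eq-phi}
\phi:\CD^{-1}\Z[L]\to\CA_0/(\Xi_0),\qquad \phi(P_F)=\phi(Q_F)=1 .
\end{equation}

\emph{Step 2: induction on the height.} We prove two assertions for each $n\ge0$.
\begin{itemize}
\item[(a)] The sets $\CJ_X+L$ and $\CJ_Y+L$ agree up to height $n$.
\item[(b)] There is $H\in\CA$, supported in $\mathcal N$, such that $\Xi=\Theta H$ equals $\Xi_0$ at height $0$ and is supported in $\CJ_X^F\cap\CJ_Y^F$ up to height $n$.
\end{itemize}
For $n=0$, assertion (a) is trivial, and \eqref{eq-lcm} allows us to take $H=\Xi_0/\Theta_F$.

Given (b), put $U=SH$ and $V=TH$. Then $(1-P)U=\Xi=(1-Q)V$, and the parts of height $0$ are \eqref{eq-U0}. Moreover, $U$ is supported in $\CJ_X^F$ up to height $n$. Otherwise take a coset $c$ of $\CL_X^F$ outside $\CJ_X^F$, of least height, with $U|_c\ne0$. Then $\Xi|_c=(1-P_F)\,U|_c\ne0$, contrary to (b). Similarly, $V$ is supported in $\CJ_Y^F$ up to height $n$.

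Assume (a) and (b) for $n-1$. Let $c$ be one of the finitely many cosets of $L$ in $\mathcal N$ of height $n$. Then
\begin{equation}\label{eq-xi}
\Xi|_c=(1-P_F)\,U|_c+\xi_X=(1-Q_F)\,V|_c+\xi_Y,
\end{equation}
where $\xi_X=-((P-P_F)U)|_c$ is supported in $\CJ_X^F$, and $\xi_Y=-((Q-Q_F)V)|_c$ is supported in $\CJ_Y^F$.

Suppose that $c$ meets $\CJ_X$ but not $\CJ_Y$. Then $\xi_Y=0$. By (a) for $n-1$, no point of $c$ is a sum of two points of $\CJ_X+L$ of positive height. It follows that $P|_c\ne0$ and $\xi_X=-U_0\cdot P|_c$. Thus $\xi_X$ is negative on $\Sigma_{P_F}=\Sigma_{Q_F}$, contradicting \eqref{eq-xi}. By symmetry, (a) holds for $n$.

We now look for $\xi_c$, supported in $c\cap\CJ_X^F\cap\CJ_Y^F$, which is congruent to $\Xi|_c$ both modulo $1-P_F$ and modulo $1-Q_F$. If $c$ meets neither semi-group, take $\xi_c=0$. If it meets both, it contains a point $v\in\CJ_X^F\cap\CJ_Y^F$, since within $c$ every coset of $\CL_X^F$ meets every coset of $\CL_Y^F$. Write
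$$
\xi_X=z^v\sum r_{ij}P_F^iQ_F^j,\qquad \xi_Y=z^v\sum r'_{ij}P_F^iQ_F^j\qquad(r_{ij},r'_{ij}\in\CA_0).
$$
By \eqref{eq-phi} and \eqref{eq-xi}, we have $\sum r_{ij}\equiv\sum r'_{ij}$ modulo $\Xi_0$. Therefore
$$
\xi_c=z^v\sum r_{ij}Q_F^j+z^v\sum r'_{ij}P_F^i-z^v\sum r'_{ij}
$$
satisfies both congruences. Its first sum is supported in $\CJ_X^F\cap(v+\CL_Y^F)$, its second in $\CJ_Y^F\cap(v+\CL_X^F)$, and its third in $v+\Lambda_F$. So its support is as required. By \eqref{eq-lcm} we may subtract $\sum_c(\Xi|_c-\xi_c)/\Theta_F$ from $H$. This leaves $\Xi$ unchanged below height $n$, and gives (b) for $n$.

\emph{Step 3: conclusion.} Part (i) is a restatement of (a) for all $n$. For (ii), take $n$ from Lemma \ref{lem-AR} with $t=1$. Discard the terms of $U,V$ above height $n$, multiply by a common denominator from $\CD$, and apply that lemma. The denominator is absorbed into $u$ and $u'$.
\end{proof}

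\section{\textbf{Rigidity (II): Proof of Theorem \ref{thm-cut}}}

\subsection{Expansions}
Elements of $\N[\Z^s]$ will be called \emph{configurations}. An \emph{$X$-expansion at $v$} replaces a configuration $Z+z^v$, where $Z\geq0$, by $Z+z^vP$. We write $Z\to_XZ'$ if $Z'$ results from $Z$ by finitely many $X$-expansions, possibly none. The generating polynomials of the finite iterations of $X$ are exactly the $W$ with $P\to_XW$.

Write $Z\succeq Z'$ if there is $W$ with $Z\to_XW$ and $Z'\to_YW$. Thus \emph{a common finite iteration exists if and only if $P\succeq Q$}. Note that $Z\to_XZ'$ gives $Z\succeq Z'$, whereas $Z\to_YZ'$ gives $Z'\succeq Z$. We write $Z\approx Z'$ when $Z\succeq Z'$ and $Z'\succeq Z$.

\begin{lemma}\label{lem-order}
{\rm (i)} If $Z,Z',A$ are configurations and $Z'=Z-(1-P)A$, then $Z\to_XZ'$ by a sequence with exactly $A[v]$ expansions at each $v$.

{\rm (ii)} The relation $\succeq$ is transitive. It is preserved by sums and by multiplication by configurations.
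\end{lemma}

\begin{proof}
(i) If $v$ is an exponent of $A$ of least level, then $Z[v]\ge A[v]\geq1$. Expand once at $v$ and use induction on the sum of the coefficients of $A$.

(ii) Only transitivity needs proof. Suppose $Z_1\succeq Z_2$ through $W$, and $Z_2\succeq Z_3$ through $W'$. Split $Z_2$ into monomials $z^{v_i}$. Then $W=\sum z^{v_i}W_i$ and $W'=\sum z^{v_i}W_i'$, where $1\to_YW_i$ and $1\to_XW_i'$. The configuration $\sum z^{v_i}W_iW_i'$ is reached from $W$ by $X$-expansions and from $W'$ by $Y$-expansions. So $Z_1\succeq Z_3$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-cut}: necessity.}
Let $W$ be the polynomial of a common finite iteration. Then $1-W$ is divisible by $1-P$ and by $1-Q$. As in \eqref{eq-W}, we get $\Sigma_P=\Sigma_W=\Sigma_Q$, so $\gamma_X=\gamma_Y$.

Fix a face $F\neq\{0\}$. A word has its weight in $F$ exactly when all its letters do. Hence $W_F$ comes from a cut set over the letters $j$ with $X_j\in F$, and likewise for $Y$. In particular its exponents lie in $\CL_Y^F$. In a longest word of a cut set, the last letter can be replaced by any other. So $X_i-X_j\in\CL_Y^F$ for $X_i,X_j\in F$. By symmetry, (F1) holds.

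Since $S,T$ are coprime, $GST$ divides $1-W$, and so $G_FS_FT_F$ divides $1-W_F$. Suppose $\zeta$ violates (F2). Then $W_F(\zeta)=1=W_F(|\zeta|)$, which forces $\zeta^v>0$ for every exponent $v$ of $W_F$. So $\sum_vW_F[v]\,\ell(v)\,\zeta^v>0$. On the other hand, the gradient of $1-W_F$ vanishes at $\zeta$, because two of its factors do. This is a contradiction. $\Box$

\subsection{Reservoirs}
From here until the proof of the theorem is complete, we assume $\gamma_X=\gamma_Y$, (F1) and (F2). A \emph{reservoir} is a configuration $R\in\N[\CJ_X\cap\CJ_Y]$ such that
$$
\sum_{v:\,R[v]>0}\frac{R[v]}{\m_X(v)}<1,\qquad \sum_{v:\,R[v]>0}\frac{R[v]}{\m_Y(v)}<1 .
$$
It has no exponent at the origin or on a simple ray. Since $\m_X(v)z^vg_X\le g_X$, we have
\begin{equation}\label{eq-res}
(1-R)g_X\ge0,\qquad\text{and likewise}\qquad (1-R)g_Y\ge0 .
\end{equation}

Write $Z\approx_RZ'$ if $Z+jR\approx Z'+jR$ for some $j\in\N$. Call a configuration $Z$ \emph{available} if $jR\approx Z+Z'$ for some $j\in\N$ and some configuration $Z'$. Availability passes to sums, to smaller configurations and to $\approx_R$-equivalent ones. An available summand can be cancelled from both sides of $\approx_R$, because further copies of $R$ supply it.

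A point $v$ is \emph{$X$-free} if $z^v$ is available and $z^v\approx_Rz^vP$. It is \emph{$Y$-free} if $z^v$ is available and $z^v\approx_Rz^vQ$. Free points remain free when $R$ is enlarged.

\begin{lemma}\label{lem-free}
Let $Z,Z'$ be configurations with $Z-Z'=(1-P)A-(1-Q)B$, where $A,B\in\Z[\Z^s]$. If the exponents of $A$ are $X$-free and those of $B$ are $Y$-free, then $Z\approx_RZ'$.
\end{lemma}

\begin{proof}
Separating positive and negative parts, we have
$$
Z+(PA_++A_-+B_++QB_-)=Z'+(A_++PA_-+QB_++B_-).
$$
The two brackets are available and $\approx_R$-equivalent, so they cancel.
\end{proof}

A point outside the simple rays is \emph{exceptional} if it belongs to $\CJ_X$ and is not $X$-free, or belongs to $\CJ_Y$ and is not $Y$-free.

\begin{pro}\label{pro-res}
There is a reservoir with only finitely many exceptional points.
\end{pro}

\begin{proof}
For $d=s,s-1,\dots,0$ we construct a reservoir whose exceptional points lie within bounded distance of the union of the faces of dimension $\le d$. For $d=s$, take $R=0$. Suppose we have such a reservoir for some $d\ge1$. We enlarge it, treating the faces $F$ of dimension $d$ one after another.

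Fix $w\in\Lambda_F$ in the relative interior of $F$. Call a coset $v+\CL_X^F\subset\CJ_X^F$ \emph{settled} if, for large $n$, all points of
\begin{equation}\label{eq-far}
v+nw+(F\cap\CL_X^F)
\end{equation}
are $X$-free. This does not depend on the representative $v$. Make the same definition for $Y$. By (A), applied within $F$, the set \eqref{eq-far} lies in $\CJ_X$ for large $n$. Its distance from each face not containing $F$ tends to infinity with $n$. So all cosets of sufficiently large height are already settled, and only finitely many cosets remain.

We settle them in order of decreasing height, omitting height $0$ when $F$ is a simple ray. Consider a coset, of either kind, such that all higher cosets of both kinds are settled. By Proposition \ref{pro-rel}(i) it contains a point $a\in\CJ_X^F\cap\CJ_Y^F$. Write the relation of Proposition \ref{pro-rel}(ii) as $(U_0+U_1,V_0+V_1)$, so that all terms of $U_1,V_1$ have positive height. After adding a large multiple of $w$ to $a$, we have two properties.
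\begin{itemize}
\item For all $b\in F\cap\Lambda_F$, the exponents of $z^{a+b}U_1$ are $X$-free and those of $z^{a+b}V_1$ are $Y$-free.
\item $R+z^au$ is a reservoir, by (A) and Lemma \ref{lem-mult}.
\end{itemize}
Replace $R$ by $R+z^au$. Then $z^au$ is available.

Since $(1-P_F)U_0=(1-Q_F)V_0=u(1-P_F^k)$, the polynomials
\begin{align*}
Z_X&=u-(1-P)U_0=uP_F^k+(P-P_F)U_0,\\
Z_Y&=u-(1-Q)V_0=uP_F^k+(Q-Q_F)V_0
\end{align*}
are configurations. By Lemma \ref{lem-order}(i), $u\to_XZ_X$ and $u\to_YZ_Y$. Also $Z_X-Z_Y=(1-P)U_1-(1-Q)V_1$. For $b\in F\cap\Lambda_F$, Lemma \ref{lem-free} therefore gives the closed chain
$$
z^{a+b}u\succeq z^{a+b}Z_X\approx_Rz^{a+b}Z_Y\succeq z^{a+b}u .
$$
So every configuration met in these two sequences of expansions is $\approx_R$-equivalent to $z^{a+b}u$.

Suppose $z^{a+b}u$ is available. Then all these configurations are available. Cancelling the untouched terms in each expansion, we find that the exponents of $z^{a+b}U_0$ are $X$-free and those of $z^{a+b}V_0$ are $Y$-free. Moreover $z^{a+b}uP_F^k$ is available, so the argument can be repeated. Starting from $b=0$, it applies to every $b$ in the semi-group generated by the exponents of $P_F^k$. This semi-group is $\CJ_X\cap\Lambda_F$, and by (A) it contains $nw+(F\cap\Lambda_F)$ for large $n$. By \eqref{eq-U0}, the exponents of $U_0$ and $V_0$ represent all classes of $\CL_X^F/\Lambda_F$ and $\CL_Y^F/\Lambda_F$. Hence both $a+\CL_X^F$ and $a+\CL_Y^F$ are now settled.

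Finally, the exceptional points within a given distance of $F$ lie in finitely many settled cosets, and outside the corresponding sets \eqref{eq-far}. They are therefore within bounded distance of the relative boundary of $F$. This completes the passage from $d$ to $d-1$.
\end{proof}

\subsection{Construction of the common iteration}
We first obtain two iterations which can be matched when many copies are present.

\begin{lemma}\label{lem-copies}
There are configurations $E,Z_1,Z_2$ and integers $N,n_0\ge1$ such that
$$
P\to_XE+Z_1,\qquad Q\to_YE+Z_2,\qquad nZ_1\approx nZ_2\quad(n\ge n_0),
$$
where $E=\sum_Fz^{Ne_F}$, the sum being over the simple rays, if any.
\end{lemma}

\begin{proof}
Take $R$ from Proposition \ref{pro-res}. For each simple ray $F$ fix a relation $(U^F,V^F)$ as in Proposition \ref{pro-rel}(ii), with $u=u'=1$. Let $t$ be a large integer, exceeding the levels of the exponents of $R$ and of the exceptional points, and let $N\ge t$.

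Let $A'$ be the part of $(1-R)g_X$ of level $<t$. By \eqref{eq-res}, both $A'$ and
$$
1-(1-P)A'=R+(PA')|_{\{\ell\ge t\}}
$$
are configurations. The latter has exactly one term on each simple ray $F$, with coefficient $1$. Keep expanding that term until it becomes $z^{Ne_F}$. By Lemma \ref{lem-order}(i) and $A'[0]=1$, we obtain
$$
P\to_X1-(1-P)A=E+Z_1,\qquad Z_1\ge R,
$$
where $A\in\N[\CJ_X]$ agrees with $(1-R)g_X$ below level $t$. Define $B$ and $Z_2$ in the same way for $Y$.

Apply Lemma \ref{lem-AR} for the face $\{0\}$ to long truncations of $(1-R)g_X$ and $(1-R)g_Y$. It gives a relation $(U,V)\in\Z[\CJ_X]\times\Z[\CJ_Y]$ which agrees with $(A,B)$ below level $t$. We correct it on each simple ray $F$. Since $(1-P_F)A_F=1-z^{Ne_F}=(1-Q_F)B_F$, we have
$$
(1-P_F)(A-U)_F=(1-Q_F)(B-V)_F .
$$
This polynomial has its exponents in $\Lambda_F$, at levels $\ge t$, and its coefficients sum to zero. So it equals $h(1-z^{e_F})$, where $h\in\Z[\Lambda_F]$ has exponents of level $\ge t$. Adding $(hU^F,hV^F)$ to $(U,V)$ makes it agree with $(A,B)$ on $F$. If $t$ is large enough, the added polynomials lie in $\Z[\CJ_X]$ and $\Z[\CJ_Y]$, and their exponents avoid the exceptional points and the other simple rays.

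After these corrections, the exponents of $U-A$ are $X$-free and those of $V-B$ are $Y$-free. Since
$$
Z_1-Z_2=(1-P)(U-A)-(1-Q)(V-B),
$$
Lemma \ref{lem-free} gives $Z_1+jR\approx Z_2+jR$ for some $j$. For $n>j$ we can now turn $nZ_1$ into $nZ_2$ one copy at a time, because the other $n-1$ copies always contain $jR$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-cut}: sufficiency.}
With the notation of Lemma \ref{lem-copies}, for $n\ge n_0$ we have
$$
n\succeq nP\succeq n(E+Z_1)\approx n(E+Z_2)\succeq nQ\succeq n .
$$
Call a configuration $K$ \emph{heavy} if all its non-zero coefficients are at least $n_0$. For heavy $K$ it follows that $K\approx KP\approx KQ$ and $KZ_1\approx KZ_2$. In particular, $KZ\approx KZ'$ whenever $Z\to_XZ'$ or $Z\to_YZ'$.

Put $\Pi=\sum_{0\le i<n_0}E^i$ and $\Pi'=\sum_{0\le i<n_0}E^{in_0}$, with $E^0=1$. The series $\Pi g_X$ is supported in $\CJ_X$, and its coefficients at the points of $\CJ_X$ of large level are at least $n_0$. Outside the simple rays this follows from Lemma \ref{lem-mult}. On a simple ray it holds because $\Pi$ has $n_0$ terms there. Let $A$ be the part of $\Pi g_X$ below a large level $t$. Then
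$$
K=\Pi-(1-P)A=(PA)|_{\{\ell\ge t\}}
$$
is heavy, and $\Pi\to_XK$. In the same way $\Pi'\to_YK'$ with $K'$ heavy. Therefore
$$
\Pi\Pi'Z_1\succeq K\Pi'Z_1\approx KK'Z_2\approx\Pi K'Z_2\succeq\Pi\Pi'Z_2 .
$$
Now $\Pi\Pi'=1+E+\dots+E^{n-1}$ with $n=n_0^2$. Starting from $E+Z_1$ and replacing $E^i$ by $E^i(E+Z_1)$ for $i=1,\dots,n-1$, we get $P\to_XE^n+\Pi\Pi'Z_1$. Similarly $Q\to_YE^n+\Pi\Pi'Z_2$. Hence
$$
P\succeq E^n+\Pi\Pi'Z_1\succeq E^n+\Pi\Pi'Z_2\succeq Q,
$$
and $X$ and $Y$ have a common finite iteration. $\Box$

\medskip

\noindent\textbf{Proof of Corollary \ref{cor}.}
Assume $\gamma_X=\gamma_Y$, and let $\zeta$ violate (F2). Then $P_F$ and $Q_F$ equal $1$ both at $\zeta$ and at $|\zeta|$. So $\zeta^v=|\zeta|^v$ for all $v\in\CL_X^F+\CL_Y^F$. If this group is $\Z^s\cap\spn F$, we get $T_F(|\zeta|)=0$, contrary to \eqref{eq-face}. Hence (F2) holds in case (i), where (F1) is trivial. It also holds in case (ii), once all the vectors have been divided by their greatest common divisor.

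For (iii), the faces, the lattices and the factorization \eqref{eq-GST} are computable. The condition $\Sigma_P=\Sigma_Q$ and (F2) are first-order statements about real numbers, so they are decidable by Tarski's theorem. $\Box$

\begin{remark}\label{rem-chain}
We return to the example \eqref{eq-ex}, using a ring invariant in the spirit of \cite{FM,XX}. Consider a chain of collections in which, of any two neighbours, one is a finite iteration of the other. All its members have the same factor $f$ in Lemma \ref{lem-factor}. Their monomials also generate the same subring of $\Z[\Z^s]/(f)$. Indeed, in a cut set the monomials of the words beginning with a given letter add up, modulo $f$, to the monomial of that letter.

In the example $f=1-z_1-\dots-z_s$. A chain from $X$ to $Y$ would make $z_1$ congruent modulo $f$ to an integer polynomial in the monomials of $Q$. At the zero $(e^{i\pi/3},e^{-i\pi/3},0,\dots,0)$ of $f$, all these monomials are real and $z_1$ is not. So no such chain exists.
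\end{remark}

\end{document}
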